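\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\x}{\mathtt{x}}
\newcommand{\uu}{\mathtt{u}}
\newcommand{\ttt}{\mathtt{t}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\gta}{\mathfrak{a}}
\newcommand{\gtm}{\mathfrak{m}}
\newcommand{\gtn}{\mathfrak{n}}
\newcommand{\kbar}{\overline{K}}
\newcommand{\kr}{{\overline{K}^r}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\zcl}{\operatorname{Zcl}}
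\newcommand{\fin}{~$\scriptstyle\blacksquare$}

\begin{document}

\title[Singular loci in subfield-algebraic geometry]
{Singular loci in subfield-algebraic geometry:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

\subsection{The comparison theorem and overview of the proof}

This note gives a short proof of the theorem of Fernando and Ghiloni
\cite{FG} that compares two singular loci of a real algebraic set: the usual
one, and the one detected by equations with coefficients in a prescribed
subfield.

Fix a real closed field $R$ and a subfield $K$ of $R$. Put $C:=R[\ii]$, and let
$\kr$ consist of the elements of $R$ that are algebraic over $K$. Write
$\x=(\x_1,\ldots,\x_n)$. For a subfield $k$ of $C$ and a set $S\subset C^n$,
let $\II_k(S)$ be the ideal of all $f\in k[\x]$ vanishing on $S$, and let
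$\dim_k(S)$ be the Krull dimension of $k[\x]/\II_k(S)$, with
$\dim_k(\varnothing):=-1$. Zero sets in $R^n$ and in $C^n$ are written
$\ZZ_R(\cdot)$ and $\ZZ_C(\cdot)$. Those of subsets of $k[\x]$ are called
\emph{$k$-algebraic}, and they are the closed sets of the \emph{$k$-Zariski
topology}. Thus
$$
\zcl^k(S):=\ZZ_C(\II_k(S))
$$
is the smallest $k$-algebraic subset of $C^n$ containing $S$. We abbreviate
$\zcl:=\zcl^C$ and $\dim:=\dim_C$. On subsets of $R^n$, $\dim$ agrees with
$\dim_R$, see \eqref{eq:compl}.

\begin{defns}[{\cite[3.1.9, 4.1.1 \& 5.1.1]{FG}}]\label{defs}
Let $X\subset R^n$ be a non-empty $K$-algebraic set of dimension $d$.

$(\mathrm{i})$ A point $a\in X$, with ideal $\gtn:=\II_R(\{a\})$, is
\emph{$K$-nonsingular} if the local ring $R[\x]_\gtn/\II_K(X)R[\x]_\gtn$ is
regular of dimension $d$. Such points form the set $\Reg^K(X)$, and
$\Sing^K(X):=X\setminus\Reg^K(X)$. (In \cite{FG} the superscript $R|K$ is also
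used.) Taking $K=R$ gives the usual loci $\Reg(X)$ and $\Sing(X)$.

$(\mathrm{ii})$ Let $X_1,\ldots,X_s$ be the \emph{$K$-irreducible components}
of $X$, that is, its irreducible components for the $K$-Zariski topology. The
\emph{$K$-bad set} $B_K(X)$ is the union of
\begin{itemize}
\item the sets $X_i$ of dimension $<d$, and
\item the sets $Z\cap R^n$ of dimension $<d$, where $Z$ is an irreducible
component of $\zcl^K(X_i)$ for some $X_i$ of dimension $d$.\fin
\end{itemize}
\end{defns}

\begin{example}[{\cite[Ex.5.4.2(ii)]{FG}}]
The line $X:=\ZZ_R(\x_1^3-2\x_2^3)\subset R^2$ has no singular point. However,
$\zcl^\Q(X)$ consists of three complex lines through the origin $O$, and two of
them have no other real point. Here $\Sing^\Q(X)=B_\Q(X)=\{O\}$.\fin
\end{example}

\begin{itemize}[leftmargin=*]
\item[] \textit{Question A.} Which nonsingular points of $X$ fail to be
$K$-nonsingular?
\item[] \textit{Answer A.} Exactly those in $B_K(X)$, by the following theorem.
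\end{itemize}

\begin{thm}[{Fernando--Ghiloni \cite[Thms.2.4.2 \& 5.4.1]{FG}}]\label{main}
Let $X\subset R^n$ be a non-empty $K$-algebraic set of dimension $d$. Then
$\dim_K(X)=d$, and the following hold.
\begin{itemize}
\item[$(\mathrm{i})$] The set $\Sing^K(X)$ is $K$-algebraic, the sets
$\Sing(X)$ and $B_K(X)$ are $\kr$-algebraic, all three have dimension $<d$, and
$$
\Sing^K(X)=\Sing(X)\cup B_K(X).
$$
\item[$(\mathrm{ii})$] The sets $\Reg^K(X)$ and $\Reg(X)$ are non-empty, the
first is $K$-Zariski open in $X$, the second is $\kr$-Zariski open in $X$, and
$$
\Reg^K(X)=\Reg(X)\setminus B_K(X).
$$
\end{itemize}
\end{thm}

Theorem 5.4.1 of \cite{FG} assumes in addition that
$\II_R(X)\neq\II_K(X)R[\x]$, the other case being treated apart. We do not need
this distinction. No result of \cite{FG} is named as its main theorem. We
regard this one as such, because the comparison announced there as the main
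purpose culminates in it. The applications in \cite[Sect.6]{FG}, including the
theorems of Nash--Tognoli type quoted from \cite{GS}, are not discussed here.

\begin{itemize}[leftmargin=*]
\item[] \textit{Question B.} What makes a short proof possible?
\item[] \textit{Answer B.} The minimality of $T:=\zcl^K(X)$. The singular locus
of $T$ is a smaller $K$-algebraic set, so it cannot contain $X$. Hence $T$ has
real nonsingular points. At each of them, the implicit function theorem shows
that the component of $T$ through the point has Zariski dense real points. This
gives at once $\dim(T)=d$ and $B_K(X)\subset\Sing^K(X)$. Near a point of $X$
outside $B_K(X)$, the sets $T$ and $\zcl(X)$ coincide, so there is nothing to
compare.
\end{itemize}

\vspace{2mm}
\textsc{Section \ref{s2}} describes $K$-Zariski closures in $C^n$, using the
uniqueness of the reduced row echelon form of a matrix.

\textsc{Section \ref{s3}} contains the lemma on real nonsingular points and the
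proof of Theorem \ref{main}.

\textsc{Section \ref{s4}} is not needed for that proof. It recovers by the same
method the description in \cite{FG} of Galois completions, of sets defined over
$K$, and of nonsingular points relative to an intermediate field.

\subsection{Related earlier work}
$(\mathrm{i})$ The only proof of Theorem \ref{main} known to us is the one in
\cite{FG}. It rests on:
\begin{itemize}
\item the Tarski--Seidenberg principle and the persistence of radical ideals
under field extensions \cite[2.2.17 \& 2.2.20]{FG};
\item the Real Nullstellensatz and Galois presentations
\cite[2.5.2, 3.1.2, 3.1.6 \& 3.1.8]{FG};
\item an $E|K$-Jacobian criterion, obtained through Cohen's structure theorem
and Weierstrass preparation \cite[4.1.7, 5.1.9 \& App.C.3]{FG};
\item a study of real radicals and their heights in local rings (Step IV of the
proof of \cite[Thm.5.4.1]{FG}).
\end{itemize}
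None of these is invoked below. We do keep one idea from Step III of that
proof: the two local rings agree outside the bad set. For other
characterizations of $\Q$-nonsingularity, see \cite[Sect.2]{GS} and
\cite[Sect.1.1]{Sa}.

$(\mathrm{ii})$ Lemma \ref{descent} is a form of Weil's lemma on the field of
definition of an ideal \cite[Ch.I.\S7]{We}, see also \cite[\S\S3--4]{M2}. Its
proof by echelon forms is standard; reduced Gr\"obner bases play the same role
in \cite{RS}. It is also well known that, in characteristic zero, field
extensions preserve radical ideals, dimension and regularity. Diesse
\cite[Sect.2]{D} collects these facts and applies them to real algebraic sets
with equations over a subfield.

$(\mathrm{iii})$ Lemma \ref{simple} is one half of the classical simple point
criterion, see \cite{L} and \cite[Sect.3.3]{BCR}. Studying a real algebraic set
through its complexification, by induction along singular loci, goes back to
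Whitney \cite{Wh}.

Thus the tools are old, and we reprove them in the form we need. Our
contribution is the order of the argument. In \cite{FG}, the invariance of
dimension and the field of definition of $\zcl(X)$ are established first, and
singular points are studied afterwards. Here both are deduced from the real
nonsingular points of $T$.

\subsection{Conventions and textbook facts}\label{facts}
All fields have characteristic zero. Let $C$ be any algebraically closed field.
The local ring of an algebraic set $V\subset C^n$ at $a\in V$ is
$\mathcal{O}_{V,a}:=C[\x]_{\gtm_a}/\II_C(V)C[\x]_{\gtm_a}$, where
$\gtm_a:=\II_C(\{a\})$. We write $\Reg(V,e)$ for the set of points at which it
is regular of dimension $e$, and we put $\Reg(V):=\Reg(V,\dim(V))$ and
$\Sing(V):=V\setminus\Reg(V)$. Beyond the basic language of algebraic sets, we
use the following facts.

\begin{itemize}
\item[(F1)] For each subfield $K$ of $C$, the group $G(C:K)$ of
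$K$-automorphisms of $C$ has fixed field $K$ (\cite[Ch.9]{M1},
\cite[\S2]{M2}).

\item[(F2)] If $\gta$ is a proper ideal of $k[\x]$, the dimension of
$k[\x]/\gta$ is the largest size of a set $\uu$ of variables with
$\gta\cap k[\uu]=(0)$ (\cite[Sect.3.5]{GP}).

\item[(F3)] A Noetherian local ring $(A,\gtm)$ is regular of dimension $e$ if
and only if $A/\gtm^{j+1}$ has length $\binom{e+j}{e}$ for all $j\geq0$, and
then $A$ is a domain (\cite[11.14, 11.22 \& 11.23]{AM}). If $a\in\Reg(V,e)$,
every system of generators of $\II_C(V)$ contains $n-e$ polynomials that have
independent gradients at $a$ and generate $\II_C(V)C[\x]_{\gtm_a}$
(\cite[Ch.VIII, Thm.26]{ZS} and Nakayama's lemma).

\item[(F4)] If $V$ is irreducible, its local rings have dimension $\dim(V)$,
and $\Sing(V)$ is a proper algebraic subset of $V$
(\cite[Ch.I, Thms.3.2 \& 5.3]{Ha}).

\item[(F5)] (Implicit function theorem, \cite[Cor.2.9.8]{BCR}.) Let $R$ be real
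closed, let $f_1,\ldots,f_{n-e}\in R[\x]$ vanish at $a\in R^n$ with independent
gradients, and let $U$ be a Euclidean neighborhood of $a$. Then the projection
of $\ZZ_R(f_1,\ldots,f_{n-e})\cap U$ onto $e$ suitable coordinates contains a
non-empty open box of $R^e$.
\end{itemize}

If $a$ lies on two irreducible components of $V$, then $\mathcal{O}_{V,a}$ is
not a domain. So, by (F3) and (F4), $\Sing(V)$ is the union of the components
of non-maximal dimension, the singular loci of the other components, and the
pairwise intersections of components. Therefore
\begin{equation}\label{eq:sing}
\Sing(V)\text{ is algebraic and }\dim(\Sing(V))<\dim(V)
\quad\text{if }V\neq\varnothing.
\end{equation}

\section{Complex $K$-algebraic sets}\label{s2}

\emph{In this section $C$ is any algebraically closed field, $K$ is any
subfield of $C$, $\kbar$ is the algebraic closure of $K$ in $C$, and
$G:=G(C:K)$.}

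\subsection{Conjugates and $K$-Zariski closures}

Let $\sigma\in G$ act on the coordinates of points and on the coefficients of
polynomials, so that $f^\sigma(\sigma z)=\sigma(f(z))$. If $V\subset C^n$ is
algebraic, so is its \emph{conjugate} $\sigma V$, and
$\II_C(\sigma V)=\II_C(V)^\sigma$. Since $f\mapsto f^\sigma$ is a ring
automorphism, conjugation preserves dimension, maps components to components,
and satisfies $\Sing(\sigma V)=\sigma\Sing(V)$. Clearly $K$-algebraic sets are
$G$-invariant.

\begin{lem}\label{descent}
Let $V\subset C^n$ be an algebraic set.
\begin{itemize}
\item[$(\mathrm{i})$] If $V$ is $G$-invariant, then $\II_C(V)=\II_K(V)C[\x]$.
In particular, $V$ is $K$-algebraic.
\item[$(\mathrm{ii})$] If $V$ has finitely many conjugates, then $V$ is
$\kbar$-algebraic.
\end{itemize}
\end{lem}
\begin{proof}
Fix $m$ and list the monomials of degree $\leq m$. The space of polynomials of
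degree $\leq m$ in $\II_C(V)$ has exactly one basis whose coefficient matrix
$M_m(V)$ is in reduced row echelon form. Applying $\sigma$ to the entries
preserves this form, so
$$
\sigma M_m(V)=M_m(\sigma V).
$$
In case $(\mathrm{i})$, the entries of $M_m(V)$ are fixed by $G$, so they lie
in $K$ by (F1). In case $(\mathrm{ii})$, each entry has a finite orbit $O$ and
is a root of $\prod_{c\in O}(\ttt-c)$, which lies in $K[\ttt]$ by (F1). As $m$
varies, these bases span $\II_C(V)$.
\end{proof}

\begin{prop}\label{closure}
Let $S\subset C^n$, let $GS:=\bigcup_{\sigma\in G}\sigma S$ and let
$T:=\zcl^K(S)$. Then
$$
T=\zcl(GS),\qquad \II_C(T)=\II_K(S)C[\x],\qquad \dim(T)=\dim_K(S).
$$
\end{prop}
\begin{proof}
Put $V:=\zcl(GS)$ and $\gta:=\II_K(S)$. A polynomial over $K$ that vanishes on
$S$ vanishes on $GS$, so $\II_K(V)=\gta$. As $V$ is $G$-invariant, Lemma
\ref{descent}$(\mathrm{i})$ gives $\II_C(V)=\gta C[\x]$, whence $V=T$.
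Expanding coefficients in a basis of $C$ over $K$, we see that
$\gta C[\x]\cap C[\uu]=(\gta\cap K[\uu])C[\uu]$ for every set $\uu$ of
variables. The last equality now follows from (F2).
\end{proof}

\subsection{Local rings}

\begin{lem}\label{local}
Let $a\in K^n$, let $\gtn:=\II_K(\{a\})$ and let $\gta\subset\gtn$ be an ideal
of $K[\x]$. Then $K[\x]_\gtn/\gta K[\x]_\gtn$ is regular of dimension $e$ if
and only if $C[\x]_{\gtm_a}/\gta C[\x]_{\gtm_a}$ is.
\end{lem}
\begin{proof}
For these two rings, the lengths in (F3) are the dimensions of the $K$-vector
space $K[\x]/(\gta+\gtn^{j+1})$ and of the $C$-vector space
$C[\x]/(\gta C[\x]+\gtm_a^{j+1})$. They are equal, because the second space is
obtained from the first by extending scalars.
\end{proof}

\section{Singular points of real $K$-algebraic sets}\label{s3}

\emph{In this section $R$ is real closed, $C=R[\ii]$, $K$ is a subfield of $R$,
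and $G=G(C:K)$.}

\subsection{Real nonsingular points and $K$-bad points}

The group $G(C:R)$ fixes $R^n$ pointwise. So Proposition \ref{closure}, with
$R$ in place of $K$, gives
\begin{equation}\label{eq:compl}
\II_C(S)=\II_R(S)C[\x]\quad\text{and}\quad\dim(S)=\dim_R(S)
\qquad\text{for all }S\subset R^n.
\end{equation}

\begin{lem}\label{simple}
Let $V\subset C^n$ be an $R$-algebraic set, let $a\in\Reg(V)\cap R^n$ and let
$Z$ be the unique irreducible component of $V$ through $a$. Then
$\dim(Z\cap R^n)=\dim(V)$.
\end{lem}
\begin{proof}
Let $e:=\dim(V)$. By Proposition \ref{closure}, $\II_C(V)$ has generators in
$R[\x]$. Choose $f_1,\ldots,f_{n-e}$ among them as in (F3). The sets
$\ZZ_C(f_1,\ldots,f_{n-e})$, $V$ and $Z$ then agree on a Zariski open
neighborhood $\Omega$ of $a$ in $C^n$. By (F5) with $U:=\Omega\cap R^n$, the
projection of $Z\cap R^n$ onto some $e$ coordinates contains a non-empty open
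box. Hence no nonzero polynomial in these coordinates vanishes on $Z\cap R^n$,
and (F2) gives $\dim(Z\cap R^n)\geq e$. The opposite inequality is clear.
\end{proof}

The next lemma only serves to restate the definition of $B_K(X)$ without
$K$-irreducible components.

\begin{lem}\label{bad}
With the notation of Definitions \ref{defs}, the irreducible components of
$T:=\zcl^K(X)$ are those of the sets $T_i:=\zcl^K(X_i)$. Hence $B_K(X)$ is the
union of the sets $Z\cap R^n$ of dimension $<d$, where $Z$ runs over the
irreducible components of $T$.
\end{lem}
\begin{proof}
We have $T=\bigcup_iT_i$ and $T_i\cap R^n=X_i$. The group $G$ permutes the
components of $T_i$, and the union of each orbit is $K$-algebraic by Lemma
\ref{descent}$(\mathrm{i})$. Being the closure of $X_i$, the set $T_i$ is
irreducible for the $K$-Zariski topology, so there is a single orbit. If a
component $Z$ of $T_i$ lies in $T_l$, then $T_i=GZ\subset T_l$, so
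$X_i\subset X_l$ and $i=l$. This proves the first assertion. The second
follows, since each $X_i$ is the union of the sets $Z\cap R^n$ with $Z$ a
component of $T_i$.
\end{proof}

\subsection{Comparison of the two singular loci}

\begin{proof}[Proof of Theorem \ref{main}]
Put $Y:=\zcl(X)$ and $T:=\zcl^K(X)$. Then $X\subset Y\subset T$ and, since $X$
is $K$-algebraic, $Y\cap R^n=T\cap R^n=X$.

\textsc{Step I.} \emph{Invariance of dimension.} The algebraic set $\Sing(T)$
is $G$-invariant, hence $K$-algebraic by Lemma \ref{descent}$(\mathrm{i})$. By
\eqref{eq:sing} it is strictly smaller than $T$, so it does not contain $X$.
Pick $a\in X\cap\Reg(T)$ and let $Z$ be the component of $T$ through $a$. By
Lemma \ref{simple},
$$
\dim(T)=\dim(Z\cap R^n)\leq\dim(X)\leq\dim(T).
$$
Thus $\dim(T)=\dim(Y)=d$, and $\dim_K(X)=d$ by Proposition \ref{closure}.

\textsc{Step II.} \emph{Passage to $C^n$.} By Proposition \ref{closure} and
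\eqref{eq:compl}, the ideals $\II_K(X)R[\x]$ and $\II_R(X)$ of $R[\x]$ generate
$\II_C(T)$ and $\II_C(Y)$, respectively. Step I and Lemma \ref{local}, with $R$
in place of $K$, give
\begin{equation}\label{eq:dict}
\Sing^K(X)=\Sing(T)\cap R^n,\qquad \Sing(X)=\Sing(Y)\cap R^n.
\end{equation}
Both sets have dimension $<d$ by \eqref{eq:sing}, and the first is
$K$-algebraic.

\textsc{Step III.} \emph{The formula.} Call a component $Z$ of $T$ \emph{good}
if $\dim(Z\cap R^n)=d$. In this case $Z=\zcl(Z\cap R^n)\subset Y$, because $Z$
is irreducible of dimension $\leq d$. Let $V$ be the union of the good
components, and let $W$ be the union of the others. Then $T=Y\cup W$. By Lemma
\ref{bad}, $B_K(X)=W\cap R^n$, and this set has dimension $<d$.

By Lemma \ref{simple}, a real point of $\Reg(T)$ lies on only one component of
$T$, and that component is good. Hence
\begin{equation}\label{eq:incl}
B_K(X)\subset\Sing^K(X).
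\end{equation}
The sets $T$ and $Y$ coincide on the Zariski open set $C^n\setminus W$, so they
have the same local ring at each point of $X\setminus B_K(X)$. By
\eqref{eq:dict}, $\Sing^K(X)$ and $\Sing(X)$ agree outside $B_K(X)$. Together
with \eqref{eq:incl}, this proves $\Sing^K(X)=\Sing(X)\cup B_K(X)$.

\textsc{Step IV.} \emph{Equations over $\kr$.} Since $G$ permutes the
components of $T$, the sets $V$ and $W$ have finitely many conjugates. We show
by induction on $d$ that $Y$ does too. Let $X':=\Sing^K(X)$. By
\eqref{eq:incl}, $X=(V\cap R^n)\cup X'$, and taking closures gives
$$
Y=V\cup\zcl(X').
$$
By Step II, $X'$ is either empty or a $K$-algebraic set to which the induction
hypothesis applies. The claim follows.

Consequently $\Sing(Y)$ has finitely many conjugates. By Lemma
\ref{descent}$(\mathrm{ii})$, $\Sing(Y)$ and $W$ have equations over
$\kbar=\kr[\ii]$. The real and imaginary parts of these equations define
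$\Sing(X)$ and $B_K(X)$ in $R^n$. This completes the proof of $(\mathrm{i})$.
Item $(\mathrm{ii})$ follows by taking complements in $X$, which are non-empty
because the sets removed have dimension $<d$.
\end{proof}

\begin{remark}
The proof applies to other fields. A field $L$ is \emph{ample} if every
absolutely irreducible $L$-variety with a nonsingular $L$-point has Zariski
dense $L$-points; $\Q_p$ is an example, see \cite{BF}. Theorem \ref{main} holds
with such an $L$ in place of $R$, with $C$ an algebraic closure of $L$, and
with $L\cap\kbar$ in place of $\kr$. Only two points change.

In Lemma \ref{simple}, $Z$ is $G(C:L)$-invariant, being the only component
through $a$. So it is an $L$-variety, and ampleness replaces (F5). At the end
of Step IV, replace each of $\Sing(Y)$ and $W$ by the intersection $P$ of its
conjugates under $G(C:L)$. The set $P$ has the same $L$-points, is
$G(C:L)$-invariant, and has finitely many conjugates under $G$. So the matrices
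$M_m(P)$ have entries in $L\cap\kbar$.\fin
\end{remark}

\section{Applications of the method: other comparison results}\label{s4}

\emph{We keep the notation of Section \ref{s2}. Whenever $R$ appears, it is a
real closed field with $K\subset R$ and $C=R[\ii]$.}

\subsection{Complex and real Galois completions}

\begin{cor}[{cf.\ \cite[Thms.2.3.4 \& 3.1.2]{FG}}]
$(\mathrm{i})$ Let $Z=\ZZ_C(g_1,\ldots,g_r)$, where $g_i\in E[\x]$ and $E|K$ is
a finite Galois subextension of $C|K$ with group $G'$. Then
$$
\zcl^K(Z)=GZ=\bigcup_{\sigma\in G'}\ZZ_C(g_1^\sigma,\ldots,g_r^\sigma).
$$
This set has dimension $\dim(Z)$ and ideal $\II_K(Z)C[\x]$. It is the zero set
of the coefficients with respect to $\ttt$ of
$N:=\prod_{\sigma\in G'}\sum_{i=1}^rg_i^\sigma\ttt^i\in K[\x][\ttt]$.

$(\mathrm{ii})$ If $S\subset R^n$ is $\kr$-algebraic, then $Z:=\zcl(S)$ is as
in $(\mathrm{i})$. The $K$-Zariski closures of $S$ in $C^n$ and in $R^n$ are
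$GZ$ and $GZ\cap R^n$, and both have dimension $\dim(S)$.
\end{cor}
\begin{proof}
$(\mathrm{i})$ The restriction $G\to G'$ is onto, since its image has fixed
field $K$ by (F1). So $GZ$ is the displayed finite union. It is therefore
Zariski closed of dimension $\dim(Z)$, and Proposition \ref{closure} applies.
The polynomial $N$ is $G'$-invariant, and $N(z,\ttt)$ is zero in $C[\ttt]$
exactly when one of its factors is.

$(\mathrm{ii})$ Step IV and Lemma \ref{descent}$(\mathrm{ii})$, with $\kr$ in
place of $K$, show that $Z$ is $\kbar$-algebraic. Now use $(\mathrm{i})$, the
equality $\II_K(S)=\II_K(Z)$ and the inclusions $S\subset GZ\cap R^n\subset GZ$.
\end{proof}

\subsection{Real algebraic sets defined over $K$}

A $K$-algebraic set $X\subset R^n$ is \emph{defined over $K$} if
$\II_R(X)=\II_K(X)R[\x]$.

\begin{cor}[{cf.\ \cite[Thms.3.5.1--3.5.3]{FG}}]
For a non-empty $K$-algebraic set $X\subset R^n$, these conditions are
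equivalent:
\begin{itemize}
\item[$(\mathrm{i})$] $X$ is defined over $K$;
\item[$(\mathrm{ii})$] $\zcl(X)=\zcl^K(X)$;
\item[$(\mathrm{iii})$] $\dim(Z\cap R^n)=\dim(Z)$ for every irreducible
component $Z$ of $\zcl^K(X)$;
\item[$(\mathrm{iv})$] every $K$-irreducible component of $X$ is defined over
$K$.
\end{itemize}
\end{cor}
\begin{proof}
An ideal of $R[\x]$ is recovered from its extension to $C[\x]$ by taking real
parts. So the first sentence of Step II gives
$(\mathrm{i})\Leftrightarrow(\mathrm{ii})$. The set $\zcl(X)$ is the union of
the closed sets $\zcl(Z\cap R^n)\subset Z$, and no component $Z$ lies in
another. Hence $(\mathrm{ii})$ means that $\zcl(Z\cap R^n)=Z$ for all $Z$,
which is $(\mathrm{iii})$. By Lemma \ref{bad}, $(\mathrm{iii})$ holds for $X$
if and only if it holds for all its $K$-irreducible components.
\end{proof}

\subsection{Intermediate fields}

Let $L$ be $R$ or $C$, let $K\subset E\subset L$ be an intermediate field, and
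let $F$ be the algebraic closure of $E$ in $L$. For a $K$-algebraic set
$X\subset L^n$, the locus $\Reg^{E|K}(X,e)$ of \cite[Def.5.1.1]{FG} consists of
the points $a\in X\cap F^n$ such that $E[\x]_\gtn/\II_K(X)E[\x]_\gtn$ is
regular of dimension $e$, where $\gtn:=\II_E(\{a\})$.

\begin{prop}[{cf.\ \cite[Thm.5.3.1]{FG}}]
Let $T:=\zcl^K(X)$. Then
$$
\Reg^{E|K}(X,e)=\Reg(T,e)\cap F^n,
$$
and $\Reg(T,e)$ is a difference of two $K$-algebraic sets. In particular, the
same equations and inequations over $K$ define $\Reg^{E|K}(X,e)$ in $F^n$ and
$\Reg^{L|K}(X,e)$ in $L^n$.
\end{prop}
\begin{proof}
Let $a\in X\cap F^n=T\cap F^n$, and let $O$ be its finite orbit under $G(C:E)$.
Put $A_j:=E[\x]/(\II_K(X)E[\x]+\gtn^{j+1})$. Proposition \ref{closure} gives
$\gtn C[\x]=\II_C(O)=\prod_{b\in O}\gtm_b$ and $\II_K(X)C[\x]=\II_C(T)$. By the
Chinese remainder theorem,
$$
A_j\otimes_EC\cong\prod_{b\in O}C[\x]/(\II_C(T)+\gtm_b^{j+1}).
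$$
The factors are conjugate, so they have the same dimension $\ell_j$ as
$C$-vector spaces, and $\ell_0=1$. Thus $A_j$ has dimension $|O|\ell_j$ over
$E$, while its residue field $A_0$ has dimension $|O|$. So $A_j$ has length
$\ell_j$, and (F3) gives the stated equality.

Let $P$ be the union of the components of $T$ of dimension $e$, and let $Q$ be
the union of the others. Then $\Reg(T,e)=P\setminus(\Sing(P)\cup Q)$, and these
sets are $K$-algebraic by Lemma \ref{descent}$(\mathrm{i})$.
\end{proof}

\end{document}
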